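\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\alt}{\operatorname{alt}}

\title{Circular Colourings of Small Graphs with Large Odd Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beaudou, Foucaud and Naserasr asked: How few vertices can a graph of odd girth at least $2k+1$ have if it has no homomorphism to the cycle $C_{2\ell+1}$? For fixed $\ell\geq 2$ their lower bound is linear in $k$, while the known upper bound is quadratic. We show that for all $k\geq \ell\geq 1$ the answer lies between $k^2/\ell$ and $10k^2/\ell$. The constant $10$ improves to $3+o(1)$ when $\ell$ and $k/\ell$ are large.

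More generally, for every fixed real $r\geq 2$ we find the growth rate of the smallest order of a graph of odd girth at least $2k+1$ with no circular $r$-colouring. It is $\Theta(k^{r-1})$ if $r$ is an even integer, and $\Theta(k^{2\lfloor r/2\rfloor})$ otherwise. This extends a theorem of Kierstead, Szemer\'edi and Trotter from ordinary colourings to circular colourings.
\end{abstract}

\maketitle

\textbf{Keywords:} graph theory, circular colouring, homomorphism, odd girth, winding number

\section{Introduction}

A graph with no short odd cycles is locally bipartite, and it can need many colours only if it has many vertices. Kierstead, Szemer\'edi and Trotter~\cite{KST}, answering a question of Erd\H{o}s, made this precise. For a fixed integer $r\geq 2$, a graph of odd girth at least $2k+1$ which is not $r$-colourable has $\Omega(k^{r-1})$ vertices. Iterated generalized Mycielski graphs~\cite{Stiebitz} show that the exponent is best possible. The case $r=3$ has been studied most closely. Improving on Nilli~\cite{Nilli}, Jiang~\cite{Jiang} proved the lower bound $(k-1)^2+2$. There are examples with $2k^2+k+1$ vertices~\cite{NgocTuza,Youngs}, and Van Ngoc and Tuza~\cite{NgocTuza} asked whether these are optimal.

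Beaudou, Foucaud and Naserasr~\cite{BFN} posed the corresponding problem for homomorphisms to odd cycles. Let $\eta(k,C_{2\ell+1})$ be the smallest order of a graph of odd girth at least $2k+1$ with no homomorphism to $C_{2\ell+1}$. They prove that $\eta(k,C_{2\ell+1})\geq 4k$ for $k\geq\ell$, with equality for $k$ up to about $3\ell/2$, and that $\eta(3,C_5)=15$. They expect the growth in $k$ to be quadratic for every fixed $\ell$, and leave this open for all $\ell\geq2$. For large $k$ their upper bound is the value $2k^2+k+1$ inherited from $\ell=1$, so the dependence on $\ell$ was also unknown.

In this paper we determine $\eta(k,C_{2\ell+1})$ up to an absolute constant factor. It has order $k^2/\ell$ throughout the range $k\geq\ell$. In particular, the growth in $k$ is quadratic. We do not determine the leading constant, and the question of Van Ngoc and Tuza remains open.

Homomorphisms to odd cycles and to cliques are both instances of circular colourings, so the two problems above are cases of one problem with a real parameter $r$. We find its exponent for every $r$. The exponent does not interpolate the values $r-1$ at the integers. Instead, it is constant between consecutive even integers. For example, $O(k^3)$ vertices suffice to force a fifth colour, but $\Omega(k^4)$ vertices are needed to force the circular chromatic number above $4.001$, and $O(k^4)$ vertices already suffice to force it up to $6$.

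Precise statements and a guide to the proofs are given in the next section.

\section{Definitions and statements of results}\label{sec:defn}

All graphs are finite and simple. The \emph{odd girth} of a graph is the length of a shortest odd cycle, or equivalently of a shortest closed walk of odd length. It is infinite for bipartite graphs. We write $B(x,\rho)$ for the set of vertices at distance at most $\rho$ from $x$, and $S(x,\rho)$ for the set at distance exactly $\rho$. A \emph{homomorphism} $G\to H$ is a map $V(G)\to V(H)$ which sends edges to edges.

Let $r\geq2$ be real. A \emph{circular $r$-colouring} of $G$ is a map from $V(G)$ to the circle $\mathbb{R}/r\mathbb{Z}$ which sends adjacent vertices to points at distance at least $1$. We use the following standard facts; see Zhu's survey~\cite{Zhu}. A graph with a circular $r$-colouring has a circular $r'$-colouring for every $r'\geq r$. When $r$ is an integer, $G$ has a circular $r$-colouring if and only if it is $r$-colourable. Finally, $G\to C_{2\ell+1}$ if and only if $G$ has a circular $(2+\frac1\ell)$-colouring.

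Let $\eta(k,r)$ be the smallest order of a graph of odd girth at least $2k+1$ with no circular $r$-colouring. Thus $\eta(k,C_{2\ell+1})=\eta(k,2+\frac1\ell)$. Our first result concerns odd cycles.

\begin{thm}\label{thm:cycles}
For all integers $k\geq\ell\geq1$,
\[
\frac{k^2}{\ell}<\eta(k,C_{2\ell+1})\leq \frac{10k^2}{\ell}.
\]
Moreover, if $\ell\geq2$, then
\[
\eta(k,C_{2\ell+1})\leq \frac{2k+1}{2}\left(\left\lceil\frac{2k+1}{\lfloor 2\ell/3\rfloor}\right\rceil+2\right).
\]
\end{thm}

The last expression is $(3+o(1))k^2/\ell$ as $\ell$ and $k/\ell$ tend to infinity. Our second result covers all values of $r$.

\begin{thm}\label{thm:general}
For every integer $s\geq1$ there are constants $c_s,c'_s>0$ such that, for all integers $k\geq1$ and all real $\eps$ with $0\leq\eps<2$,
\[
c_s\left(k^{2s-1}+\eps k^{2s}\right)\leq\eta(k,2s+\eps)\leq c'_s\left(k^{2s-1}+\eps^{1/(2s-1)}k^{2s}\right).
\]
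\end{thm}

Fixing $r=2s+\eps$ gives the following.

\begin{cor}\label{cor:exponent}
Fix a real number $r\geq2$. If $r$ is an even integer, then $\eta(k,r)=\Theta(k^{r-1})$. Otherwise $\eta(k,r)=\Theta(k^{2\lfloor r/2\rfloor})$.
\end{cor}

For $s=1$ the two bounds in Theorem~\ref{thm:general} agree up to a constant, even when $\eps$ tends to $0$ with $k$. For $s\geq2$ they depend differently on $\eps$, and we have not closed this gap.

\begin{conj}\label{conj:eps}
For every $s\geq2$, the upper bound in Theorem~\ref{thm:general} is tight up to a factor depending only on $s$.
\end{conj}

In Section~\ref{sec:balanced} we show that a $2s$-colouring of $G-X$ can be extended across $X$ at a small cost, provided that the short walks between vertices of $X$ have consistent parities. In Section~\ref{sec:lower} we find such a set $X$ in every small graph of large odd girth. This proves both lower bounds.

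In Section~\ref{sec:lines} we prove the upper bounds in Theorem~\ref{thm:cycles}. The examples come from line arrangements with many triple points. A colouring would have to wind around the target cycle on some face, and every face is too short for this.

In Section~\ref{sec:higher} we prove the upper bound in Theorem~\ref{thm:general} in a similar way. We define a winding number modulo $2$ for cycles of dimension $2s-1$, and show that it vanishes on cycles with few vertices.

\section{Extending colourings across balanced sets}\label{sec:balanced}

\begin{defn}
Let $a\geq1$ be an integer. A set $X\subseteq V(G)$ is \emph{$a$-balanced} if there is a map $\beta:X\to\{0,1\}$ such that every walk in $G$ of length at most $a$ with ends $u,v\in X$ has length congruent to $\beta(u)+\beta(v)$ modulo $2$.
\end{defn}

The walks are allowed to leave $X$. Every $a$-balanced set induces a bipartite graph.

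\begin{obs}\label{obs:balanced}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] Every subset of an $a$-balanced set is $a$-balanced. So is the union of two $a$-balanced sets at distance greater than $a$.
\item[(b)] If $G$ has odd girth at least $2k+1$ and $2\rho+a\leq2k$, then every ball $B(x,\rho)$ is $a$-balanced.
\end{enumerate}
\end{obs}

\begin{proof}
Part (a) is immediate. For (b), let $\beta$ be the parity of the distance from $x$. A walk violating the definition, together with shortest paths from its ends to $x$, would form a closed walk of odd length at most $2\rho+a$.
\end{proof}

Although a balanced set need not be independent, it costs only one colour.

\begin{lem}\label{lem:onecolour}
Let $j\geq1$. If $X$ is $3$-balanced and $G-X$ is $j$-colourable, then $G$ is $(j+1)$-colourable.
\end{lem}

\begin{proof}
Let $X_i=\beta^{-1}(i)$ and $Y=X_0\cup N(X_1)$. An edge inside $Y$ would give a walk of length $1$ from $X_0$ to $X_0$, of length $2$ from $X_0$ to $X_1$, or of length $3$ from $X_1$ to $X_1$. None of these exists, so $Y$ is independent. Every vertex of $X$ that remains in $G-Y$ is isolated there. Hence $G-Y$ is $j$-colourable.
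\end{proof}

When the number of colours is even, a set that is balanced over a longer range costs only a fraction of a colour. The proof slides the colours around the circle as we approach the set. The same phenomenon occurs for generalized Mycielskians of even cliques, as shown by Lam, Lin, Gu and Song~\cite{LLGS}, and for Borsuk graphs, as shown by Simonyi and Tardos~\cite{ST}. We need it in the following form.

\begin{lem}\label{lem:rotate}
Let $s,\ell\geq1$ be integers. If $X$ is $2\ell$-balanced and $G-X$ is $2s$-colourable, then $G$ has a circular $(2s+\frac{s}{\ell})$-colouring.
\end{lem}

\begin{proof}
Put $\delta=\frac1{2\ell+1}$. It suffices to find a map $f:V(G)\to\mathbb{R}/2s\mathbb{Z}$ which sends adjacent vertices to points at distance at least $1-\delta$, since $2s/(1-\delta)=2s+\frac s\ell$.

Let $c$ be a proper colouring of $G-X$ with colours $1,\dots,2s$, and let $d(v)$ be the distance from $v$ to $X$. We extend $\beta$ to all vertices. If $1\leq d(v)\leq\ell$, choose a nearest vertex $y\in X$ and put $\beta(v)=\beta(y)+d(v)\bmod2$. If $d(v)>\ell$, put $\beta(v)=0$.

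Suppose that $uv$ is an edge with $\min\{d(u),d(v)\}<\ell$. The vertices of $X$ chosen for $u$ and $v$ are joined by a walk of length $d(u)+d(v)+1\leq2\ell$, where a vertex of $X$ is chosen for itself. Therefore
\begin{equation}\label{eq:sides}
\beta(u)\neq\beta(v).
\end{equation}

For $v\notin X$, let $t(v)=\frac12-\delta d(v)$ if $d(v)\leq\ell$, and let $t(v)=0$ otherwise. Then $0\leq t(v)<\frac12$, and $t(v)\leq\delta/2$ whenever $d(v)\geq\ell$. Define
\[
f(v)=\begin{cases}
\beta(v) & \text{if } v\in X,\\
c(v)-\frac12+(-1)^{c(v)+\beta(v)}\,t(v) & \text{if } v\notin X.
\end{cases}
\]
Let $uv$ be an edge.

\smallskip\noindent
\textbf{Case 1: $d(u)\geq\ell$ and $d(v)\geq\ell$.}
Here $c(u)\neq c(v)$ and $t(u)+t(v)\leq\delta$, so the images are at distance at least $1-\delta$.

\smallskip\noindent
\textbf{Case 2: $1\leq\min\{d(u),d(v)\}<\ell$.}
If $c(u)-c(v)$ is odd, then \eqref{eq:sides} shows that $u$ and $v$ are shifted in the same direction. As $|t(u)-t(v)|\leq\delta$, the difference $f(u)-f(v)$ is within $\delta$ of an odd integer. If $c(u)-c(v)$ is even, then $c(u)$ and $c(v)$ are at distance at least $2$ in $\mathbb{R}/2s\mathbb{Z}$, and $t(u)+t(v)<1$. Either way the images are at distance at least $1-\delta$.

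\smallskip\noindent
\textbf{Case 3: $u\in X$.}
If $v\in X$, then the images are $0$ and $1$ by \eqref{eq:sides}. Otherwise $t(v)=\frac12-\delta$. Hence $f(v)=c(v)-\delta$ if $c(v)\equiv\beta(v)\pmod 2$, and $f(v)=c(v)-1+\delta$ if not. In both cases $f(v)$ is within $\delta$ of an integer with the parity of $\beta(v)$. By \eqref{eq:sides}, the difference $f(u)-f(v)$ is within $\delta$ of an odd integer, as required.
\end{proof}

The last lemma of this section shows that a set which is not balanced has many vertices near one of its points.

\begin{lem}\label{lem:unbalanced}
Let $G$ have odd girth at least $2k+1$, and suppose that $X$ is not $a$-balanced. Then there is a vertex $x\in X$ such that
\[
|X\cap B(x,\rho)|\geq2\lfloor\rho/a\rfloor+1\qquad\text{for all }0\leq\rho\leq k.
\]
\end{lem}

\begin{proof}
Form a multigraph on $X$, with loops allowed, which has one edge for each walk of length at most $a$ between vertices of $X$. Label that edge with the parity of the walk. If every cycle had even label sum, then we could define $\beta$ along a spanning forest, and $X$ would be $a$-balanced.

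So there are distinct vertices $x_i\in X$, indexed by $i\in\mathbb{Z}/t\mathbb{Z}$ for some $t\geq1$, and walks of length at most $a$ from each $x_i$ to $x_{i+1}$, whose total length is odd. Thus $ta\geq2k+1$. If $\rho\leq k$, then $2\lfloor\rho/a\rfloor<t$. Hence the vertices $x_i$ with $|i|\leq\lfloor\rho/a\rfloor$ are distinct, and they all lie in $B(x_0,\rho)$.
\end{proof}

\section{Small graphs are colourable}\label{sec:lower}

In this section we prove the lower bounds in Theorems~\ref{thm:cycles} and~\ref{thm:general}.

\subsection{Homomorphisms to odd cycles}

As in the work of Nilli~\cite{Nilli} and Jiang~\cite{Jiang} on $3$-colourings, we start from a largest induced bipartite subgraph.

\begin{prop}\label{prop:lowercycles}
Let $G$ have odd girth at least $2k+1$. If $G$ has no homomorphism to $C_{2\ell+1}$, then $|V(G)|\geq1+k^2/\ell$.
\end{prop}

\begin{proof}
Let $X$ be a smallest set such that $G-X$ is bipartite, and let $c$ be a proper colouring of $G-X$ with colours $0$ and $1$. By Lemma~\ref{lem:rotate} with $s=1$, the set $X$ is not $2\ell$-balanced. Let $x$ be the vertex given by Lemma~\ref{lem:unbalanced}.

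Fix $0\leq\rho\leq k-1$. For $i\in\{0,1\}$, let $S_i$ be the set of vertices of colour $i$ in $S(x,\rho+1)\setminus X$, and put
\[
X'=(X\setminus B(x,\rho))\cup S_i.
\]
We claim that $G-X'$ is bipartite. Outside $B(x,\rho)$ keep the colouring $c$. Inside $B(x,\rho)$ colour by the parity of the distance from $x$, in such a way that $S(x,\rho)$ receives colour $i$. This is proper on the ball by the odd girth assumption. Every edge of $G-X'$ leaving the ball joins $S(x,\rho)$ to $S_{1-i}$, so the claim holds.

The minimality of $X$ gives $|S_i|\geq|X\cap B(x,\rho)|$ for both values of $i$. Hence
\[
|V(G)|\geq1+\sum_{\rho=0}^{k-1}|S(x,\rho+1)|\geq1+2\sum_{\rho=0}^{k-1}\left(2\left\lfloor\frac{\rho}{2\ell}\right\rfloor+1\right).
\]
Write $k=2\ell q+b$ with $0\leq b<2\ell$. The last sum equals
\[
2\ell q^2+b(2q+1)\geq2\ell q^2+2qb+\frac{b^2}{2\ell}=\frac{k^2}{2\ell},
\]
and the result follows.
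\end{proof}

\subsection{General circular colourings}

For larger $r$ we use a nested sequence of minimal sets. Comparing a minimal separator with a sphere is the method of Papasoglu~\cite{Papasoglu} in metric geometry, and it is close to the argument of~\cite{KST}.

\begin{lem}\label{lem:shell}
Let $G$ have odd girth at least $2k+1$ and let $Z\subseteq V(G)$. Let $Z'$ be a smallest subset of $Z$ such that $Z\setminus Z'$ is $3$-balanced. Then for every vertex $x$ and every $0\leq\rho\leq k-2$,
\[
|Z'\cap B(x,\rho)|\leq\big|Z\cap\big(B(x,\rho+3)\setminus B(x,\rho)\big)\big|.
\]
\end{lem}

\begin{proof}
Let $T=Z\cap(B(x,\rho+3)\setminus B(x,\rho))$ and $Z''=(Z'\setminus B(x,\rho))\cup T$. The set $Z\setminus Z''$ consists of a subset of $B(x,\rho)$ and a subset of $Z\setminus Z'$ lying outside $B(x,\rho+3)$. These two parts are at distance at least $4$, and $2\rho+3\leq2k$. So $Z\setminus Z''$ is $3$-balanced by Observation~\ref{obs:balanced}. Therefore $|Z'|\leq|Z''|\leq|Z'|-|Z'\cap B(x,\rho)|+|T|$.
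\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
By choosing $c_s$ small, we may assume that $k\geq6s$. Put $j=\lfloor k/(6s)\rfloor$, so that $j\geq k/(12s)$. Let $G$ have odd girth at least $2k+1$ and no circular $(2s+\eps)$-colouring.

Let $Z_0=V(G)$. For $0\leq i\leq2s-2$, let $Z_{i+1}$ be a smallest subset of $Z_i$ such that $Z_i\setminus Z_{i+1}$ is $3$-balanced in $G$. The graph $G-Z_1$ is bipartite. A set that is $3$-balanced in $G$ is $3$-balanced in every subgraph containing it. So by Lemma~\ref{lem:onecolour} and induction, $G-Z_i$ is $(i+1)$-colourable for $i\geq1$. In particular, if $X=Z_{2s-1}$, then $G-X$ is $2s$-colourable.

Let $x$ be any vertex, and put $N_i=|Z_i\cap B(x,3j(2s-i))|$. For $0\leq i\leq2s-2$, apply Lemma~\ref{lem:shell} to $Z_i$ and $Z_{i+1}$ with the radii
\[
\rho=3j(2s-i-1)+3h,\qquad h=0,\dots,j-1.
\]
These radii are at most $k-3$, and the corresponding shells are disjoint subsets of $B(x,3j(2s-i))$. Each shell contains at least $N_{i+1}$ vertices of $Z_i$. Thus $N_i\geq jN_{i+1}$, and so
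\begin{equation}\label{eq:growth}
|V(G)|\geq j^{2s-1}\,|X\cap B(x,3j)|.
\end{equation}

Since $G$ is not $2s$-colourable, $X$ is not empty. Taking $x\in X$ gives $|V(G)|\geq j^{2s-1}$.

Now suppose that $\eps>0$, and let $\ell=\lceil s/\eps\rceil$. Then $s/\ell\leq\eps$, and $\ell\leq3s/\eps$ because $\eps<2$. By Lemma~\ref{lem:rotate}, the set $X$ is not $2\ell$-balanced. Lemma~\ref{lem:unbalanced} gives a vertex $x$ with
\[
|X\cap B(x,3j)|\geq2\left\lfloor\frac{3j}{2\ell}\right\rfloor+1\geq\frac{3j}{2\ell}\geq\frac{\eps j}{2s}.
\]
By \eqref{eq:growth}, we have $|V(G)|\geq\eps j^{2s}/(2s)$. The two estimates together give the lower bound.
\end{proof}

\section{Line arrangements and cycle winds}\label{sec:lines}

In this section we prove the upper bounds in Theorem~\ref{thm:cycles}.

Take $C_{2\ell+1}$ to have vertex set $\mathbb{Z}/(2\ell+1)\mathbb{Z}$, with consecutive elements adjacent. Given a homomorphism $f:G\to C_{2\ell+1}$, assign to each directed edge $uv$ the \emph{weight} $\omega(uv)\in\{1,-1\}$ congruent to $f(v)-f(u)$. The weight of a walk is the sum of the weights of its edges, and it has the same parity as the length. The weight of a closed walk is $2\ell+1$ times an integer, which we call its \emph{wind}. The next fact is well known; see, for example,~\cite{BM,NPW}, where the wind is normalized differently.

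\begin{obs}\label{obs:wind}
A closed walk of even length at most $4\ell$ has wind $0$.
\end{obs}

\begin{proof}
Its weight is an even multiple of $2\ell+1$ and has absolute value at most $4\ell$.
\end{proof}

Consequently, short even faces obstruct the colouring of non-bipartite projective planar graphs. This goes back to Youngs~\cite{Youngs} for $\ell=1$; for circular colourings see DeVos, Goddyn, Mohar, Vertigan and Zhu~\cite{DGMVZ}. We include the short proof in the setting we need.

\begin{lem}\label{lem:arrangement}
Let $L_1,\dots,L_m$ be distinct lines in the real projective plane, not all concurrent. Give them positive integer weights $a_1,\dots,a_m$ with sum $2k+1$. Suppose that the lines through each intersection point have total weight at most $2\ell$. Let $p$ be the number of intersection points, and let $e_i$ be the number of them on $L_i$. Then
\[
\eta(k,C_{2\ell+1})\leq\sum_{i=1}^m a_ie_i-p+1.
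\]
\end{lem}

\begin{proof}
Lift the lines to great circles on the sphere. Put one vertex in each region. For each arc of the $i$th circle between consecutive intersection points, join the vertices on its two sides by a path of length $a_i$. This gives a connected plane graph $\widetilde G$. Let $G$ be its quotient by the antipodal map. Since $m\geq3$, no region borders its antipode, so $G$ has no loops.

By Euler's formula, the projective arrangement has $\sum_i e_i-p+1$ regions. The paths add $\sum_i(a_i-1)e_i$ vertices. Hence $G$ has the stated order.

A cycle of $G$ lifts to a walk from some region $R$ to $R$ or to $-R$. In the first case the walk crosses each circle an even number of times, and its length is even. In the second case it crosses each circle an odd number of times, and its length is odd and at least $\sum_i a_i$. So $G$ has odd girth at least $2k+1$.

Suppose that $G\to C_{2\ell+1}$, and lift the homomorphism to $\widetilde G$. Each face of $\widetilde G$ surrounds one intersection point, and its length is twice the total weight of the lines through that point. By Observation~\ref{obs:wind}, every facial walk has weight $0$. The facial walks generate the integral cycle space, so every closed walk in $\widetilde G$ has weight $0$.

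On the other hand, let $W$ be a path from a region $R$ to $-R$. Its length is odd, so its weight is not $0$. Its antipodal image runs from $-R$ to $R$ and has the same weight. Together they form a closed walk of non-zero weight, a contradiction.
\end{proof}

Three lines give graphs on $4k$ vertices, which are the subdivisions of $K_4$ used in~\cite{BFN}. Taking $2k+1$ lines of weight $1$ in general position gives the known bound
\begin{equation}\label{eq:generic}
\eta(k,C_3)\leq2k^2+k+1.
\end{equation}
For larger $\ell$ we save vertices by making almost all intersection points triple. The following arrangement is dual to the classical cubic-curve configuration for the orchard problem~\cite{BGS}.

\begin{lem}\label{lem:orchard}
For every $m\geq4$ there are $m$ lines, no four concurrent, each of which contains at most $(m+2)/2$ intersection points.
\end{lem}

\begin{proof}
For $0\leq j<m$, put $\theta_j=\pi j/m$, and let $L_j$ be the line
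\[
x\cos\theta_j+y\sin\theta_j=\sin3\theta_j.
\]
No two of these lines are parallel. Write $z=x+iy$ and $u_j=e^{2\pi ij/m}$. Multiplying the equation by $2ie^{3i\theta_j}$ shows that $z\in L_j$ if and only if $u_j$ is a root of
\[
u^3-i\bar zu^2-izu-1.
\]
So at most three lines pass through any point.

The three roots have product $1$. Hence the intersection point of $L_j$ and $L_h$ also lies on $L_{-j-h}$, with indices modulo $m$. This is a third line unless $h\equiv-2j$ or $2h\equiv-j$. Thus $L_j$ has $d\leq3$ double points, and it has $d+(m-1-d)/2\leq(m+2)/2$ intersection points in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The lower bound is Proposition~\ref{prop:lowercycles}. For $\ell=1$ the upper bound follows from \eqref{eq:generic}.

Let $k\geq\ell\geq2$. Put $a=\lfloor2\ell/3\rfloor$ and $m=\lceil(2k+1)/a\rceil$. Since $2k+1>3a$, we have $m\geq4$. Give the lines of Lemma~\ref{lem:orchard} weights in $\{1,\dots,a\}$ with sum $2k+1$. The lines through any point have total weight at most $3a\leq2\ell$. Lemma~\ref{lem:arrangement} now gives
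\[
\eta(k,C_{2\ell+1})\leq\frac{(2k+1)(m+2)}{2},
\]
which is the second bound in the theorem. Finally, $a\geq\ell/2$ and $k\geq\ell\geq2$, so $m+2\leq(4k+2)/\ell+3\leq8k/\ell$. As $(2k+1)/2\leq5k/4$, the bound is at most $10k^2/\ell$.
\end{proof}

\section{Winds of higher-dimensional cycles}\label{sec:higher}

In this section we prove the upper bound in Theorem~\ref{thm:general}. Our graphs are discrete Borsuk graphs from which the interiors of many cubes have been removed. The main tool is Ky Fan's count of alternating simplices~\cite{Fan}, which Meunier~\cite{Meunier} and Simonyi and Tardos~\cite{ST} applied to circular colourings by cutting the circle at a point. To handle the removed cubes, we let the cut point move.

\subsection{The graphs}

Fix positive integers $s$, $m$ and $\mu$, and put $M=m\mu$. Let $\Sigma$ be the boundary of the cube $[-M,M]^{2s+1}$. The vertices of the graph $G_{m,\mu}$ are the integer points of $\Sigma$ with at least two coordinates divisible by $\mu$. Two vertices $x$ and $y$ are adjacent if $\|x+y\|_\infty\leq1$.

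\begin{obs}\label{obs:size}
The graph $G_{m,\mu}$ has odd girth at least $2M+1$ and at most
\[
4s(2s+1)(2m+1)(2M+1)^{2s-1}
\]
vertices.
\end{obs}

\begin{proof}
Let $x^0,\dots,x^n=x^0$ be a closed walk with $n$ odd. The points $(-1)^ix^i$ go from $x^0$ to $-x^0$ in steps of norm at most $1$. So $n\geq2M$, and hence $n\geq 2M+1$. To specify a vertex, choose a facet of the cube, a second coordinate, a multiple of $\mu$ for that coordinate, and the remaining $2s-1$ coordinates.
\end{proof}

Give $\Sigma$ its standard triangulation. The simplices are the sets of integer points $x^0<\dots<x^d$, ordered coordinatewise, which lie in a common facet and satisfy $\|x^d-x^0\|_\infty\leq1$. This triangulation is invariant under $x\mapsto-x$, and it restricts to a triangulation of every axis-parallel box in $\Sigma$ with integer corners.

Let $K$ be the subcomplex of simplices all of whose vertices belong to $G_{m,\mu}$. If $x$ and $y$ lie in a common simplex of $K$, where possibly $x=y$, then $x$ is adjacent to $-y$. No simplex contains an antipodal pair.

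All chains have coefficients modulo $2$, and a \emph{cycle} is now a chain with zero boundary. For $0\leq d\leq2s$, let $h_d$ be the sum of the $d$-simplices in the hemisphere
\[
\{x\in\Sigma: x_{d+1}\geq0,\ x_i=0\text{ for }i>d+1\},
\]
and let $\bar h_d$ be its antipodal image. Then $h_0$ is a single point and $\partial h_d=h_{d-1}+\bar h_{d-1}$. For $d\leq2s-1$, the chain $h_d$ lies in $K$, since its vertices have last coordinate $0$ and another coordinate $\pm M$.

The top hemisphere is tiled by $2s$-dimensional cubes of side $\mu$ with corners in $\mu\mathbb{Z}^{2s+1}$. We call these cubes \emph{cells}, and identify each with the sum of its $2s$-simplices. The boundary $\partial Q$ of each cell $Q$ is a cycle in $K$ with at most $4s(\mu+1)^{2s-1}$ vertices, and
\begin{equation}\label{eq:cells}
h_{2s-1}+\bar h_{2s-1}=\sum_Q\partial Q.
\end{equation}

\subsection{The winding number}

Suppose that the vertices of a simplex carry signs and distinct real heights. The simplex is \emph{alternating} if its signs alternate when read in order of height. For a chain $z$, let $\alt(z)$ be the parity of the number of its alternating simplices. Let $\alt^+(z)$ be the parity of the number of those whose lowest vertex has sign $+$.

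\begin{obs}[\cite{Fan}]\label{obs:fan}
For every chain $z$ of positive dimension, $\alt^+(\partial z)=\alt(z)$.
\end{obs}

\begin{proof}
It suffices to consider one simplex. If its signs alternate, then exactly one deletion leaves an alternating sequence starting with $+$. Otherwise, a deletion leaves an alternating sequence only if there is exactly one pair of equal consecutive signs and one member of that pair is deleted. These two deletions give the same sequence.
\end{proof}

For the rest of this subsection, let $r=2s+\eps$ with $0\leq\eps<2$, and let $f$ be an injective circular $r$-colouring of $G_{m,\mu}$. Let $\theta$ be a point of the circle outside the image of $f$. For each vertex $x$, let $t(x)\in(0,r)$ represent $f(x)-\theta$. Give $x$ the height $\min\{t(x),t(-x)\}$. Give it the sign $+$ if $t(x)<t(-x)$, and the sign $-$ otherwise.

Antipodal vertices have equal heights and opposite signs. The heights within each simplex of $K$ are distinct. Observation~\ref{obs:fan} gives $\alt(h_d)=\alt^+(h_{d-1}+\bar h_{d-1})=\alt(h_{d-1})$, and therefore
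\begin{equation}\label{eq:hemisphere}
\alt(h_d)=1\qquad\text{whenever $h_d$ lies in $K$.}
\end{equation}

For a simplex $\tau$ of $K$, call the numbers $t(x)$ with $x\in\tau$ its \emph{positive values}, and call the numbers $t(-x)$ with $x\in\tau$ its \emph{negative values}. Thus each vertex has two values. Its height and sign are those of the smaller one. Every positive value is at distance at least $1$ on the circle from every negative value.

\begin{obs}\label{obs:values}
Let $\tau$ be a simplex of $K$.
\begin{enumerate}
\item[(a)] There is no increasing sequence of $2s+2$ values of $\tau$ with alternating signs.
\item[(b)] If $\tau$ has dimension $2s$, then it is not alternating.
\item[(c)] If $\tau$ has dimension $2s-1$ and is alternating, then it has a value less than $\eps$.
\end{enumerate}
\end{obs}

\begin{proof}
A sequence as in (a) has even length, so its signs alternate cyclically. It would divide the circle into $2s+2>r$ arcs of length at least $1$, which is impossible.

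Suppose that $\tau$ is alternating and has $n$ vertices. Its heights, followed by the larger value of its highest vertex, form an increasing sequence of $n+1$ values with alternating signs. For $n=2s+1$ this contradicts (a). For $n=2s$ the last term exceeds the first by at least $2s$ and is less than $r$. So the first term is less than $\eps$.
\end{proof}

Define the \emph{wind} of a $(2s-1)$-cycle $z$ in $K$ to be $w(z)=\alt^+(z)$. The following lemma is the key property.

\begin{lem}\label{lem:invariance}
The wind $w(z)$ does not depend on $\theta$.
\end{lem}

\begin{proof}
It suffices to move $\theta$ past a single point $f(x)$. Before the move, $t(x)$ is the smallest of all values. Afterwards it is the largest, and the order of the other values is unchanged. So only the labels of $x$ and $-x$ change in any relevant way. No simplex contains both of them, and we may treat them separately.

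Let $u\in\{x,-x\}$, and measure all values before the move. The old label of $u$ is its smaller value with the corresponding sign. The new label is its larger value, with the opposite sign. Keep the old label on $u$, and put the new label on an extra vertex $u'$.

Write $z=u*y+z'$, where $*$ denotes the join and $u$ does not occur in $y$ or $z'$. Since $z$ is a cycle, $\partial y=0$. (When $s=1$, this means that $y$ has an even number of points.) Hence
\[
\partial(u*u'*y)=u*y+u'*y.
\]
By Observation~\ref{obs:fan}, relabelling $u$ changes $w(z)$ by $\alt(u*u'*y)$.

Suppose that $u*u'*\sigma$ is alternating for some simplex $\sigma$ of $y$. It has $2s+1$ vertices, of which $u$ is the lowest. So its highest vertex has the sign of $u$. That vertex is therefore not $u'$, and it belongs to $\sigma$. The $2s+1$ heights, followed by the larger value of this vertex, form an increasing sequence of $2s+2$ values of $u*\sigma$ with alternating signs. This contradicts Observation~\ref{obs:values}(a). Hence $w(z)$ does not change.
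\end{proof}

\subsection{Small cycles do not wind}

\begin{prop}\label{prop:cells}
Suppose that $G_{m,\mu}$ has a circular $(2s+\eps)$-colouring, where $0\leq\eps<2$. Then $\mu>1$ and $4(\mu+1)^{2s-1}\eps\geq1$.
\end{prop}

\begin{proof}
After an arbitrarily small increase of $\eps$, we can scale and perturb the colouring to make it injective. So it suffices to consider an injective colouring $f$.

If $\mu=1$, then $h_{2s}$ lies in $K$. In that case \eqref{eq:hemisphere} gives an alternating $2s$-simplex, contrary to Observation~\ref{obs:values}(b). Thus $\mu>1$.

By \eqref{eq:cells} and \eqref{eq:hemisphere},
\[
\sum_Qw(\partial Q)=\alt^+(h_{2s-1}+\bar h_{2s-1})=\alt(h_{2s-1})=1.
\]
Choose a cell $Q$ with $w(\partial Q)=1$. By Lemma~\ref{lem:invariance}, the boundary of this same cell contains an alternating simplex for every $\theta$ outside the image of $f$.

By Observation~\ref{obs:values}(c), every such $\theta$ lies in an arc of length $\eps$ ending at $f(x)$ or $f(-x)$, for some vertex $x$ of $\partial Q$. There are at most $8s(\mu+1)^{2s-1}$ such arcs, and they cover all but finitely many points of the circle. Hence $8s(\mu+1)^{2s-1}\eps\geq2s$.
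\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Let $\mu$ be the largest integer in $\{1,\dots,k\}$ such that $\mu=1$ or $4(\mu+1)^{2s-1}\eps<1$. Put $m=\lceil k/\mu\rceil$. Then $k\leq M<2k$ and $2m+1\leq5k/\mu$.

By Proposition~\ref{prop:cells}, the graph $G_{m,\mu}$ has no circular $(2s+\eps)$-colouring. By Observation~\ref{obs:size}, it has odd girth at least $2k+1$, and so
\[
\eta(k,2s+\eps)\leq20s(2s+1)4^{2s-1}\cdot\frac{k^{2s}}{\mu}.
\]
If $\mu<k$, then the maximality of $\mu$ gives $4(3\mu)^{2s-1}\eps\geq4(\mu+2)^{2s-1}\eps\geq1$. Thus in all cases
\[
\frac1\mu\leq\frac1k+12\,\eps^{1/(2s-1)},
\]
and the result follows.
\end{proof}

\section{Conclusion}

The smallest graph of odd girth at least $2k+1$ with no homomorphism to $C_{2\ell+1}$ has order $\Theta(k^2/\ell)$ for $k\geq\ell$, and Corollary~\ref{cor:exponent} gives the exponent for every fixed circular target. Two questions remain. The first is the leading constant in Theorem~\ref{thm:cycles}, which lies between $1$ and $3$ when $\ell$ and $k/\ell$ are large. It would be interesting to know whether line arrangements give the asymptotically smallest examples; for $\ell=1$ this is the question of Van Ngoc and Tuza. The second is Conjecture~\ref{conj:eps}, which describes how the exponent drops as $r$ decreases to an even integer.

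\end{document}
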